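\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[Curve semistable Higgs bundles]{Curve semistable Higgs bundles\\ on varieties with positive cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

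\begin{abstract}
Bruzzo and Gra\~na Otero proved that a semistable principal Higgs bundle whose adjoint bundle has zero second Chern class is semistable on every curve. The conjectured converse was recently disproved by Huang on a special surface. We show that positivity of the cotangent bundle is by itself enough to make the converse fail. For every $n\ge2$ there is an integer $R_n$ such that it fails on every projective $n$-fold $X$ for which $\Omega^1_X(-R_nH)$ is nef for some ample and globally generated $H$.

As a consequence, the converse fails on every variety of dimension at least two with ample cotangent bundle and finite Albanese map. On a general complete intersection of hypersurfaces of the same large degree, of dimension at least two, it holds if and only if the codimension is smaller than the dimension. In particular there are simply connected counterexamples.
\end{abstract}

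\maketitle
\tableofcontents

\section{Introduction}

Miyaoka's criterion \cite{Mi} expresses the semistability of a vector bundle on a curve as the nefness of a divisor class. Its extension to principal Higgs bundles $\fE=(E,\phi)$ on a complex projective manifold $X$ led Bruzzo and Gra\~na Otero \cite[Theorem 4.7]{BG} to compare three conditions:
\begin{enumerate}
\item the line bundles given by the inverses of the dominant characters are nef on the schemes of Higgs reductions of $\fE$;
\item $\fE$ is \emph{curve semistable}, i.e., its pullback to every smooth projective curve is semistable;
\item $\fE$ is semistable and $c_2(\Ad(E))=0$ in $H^4(X,\R)$.
\end{enumerate}
One has (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i), and when $\phi=0$ the three conditions are equivalent \cite{BH,BB}. The implication (ii) $\Rightarrow$ (iii) became known as the curve semistability conjecture.

For Higgs vector bundles the conjecture holds on varieties with nef tangent bundle \cite{BL}, on K3 surfaces \cite{BLL} and on simply connected Calabi--Yau manifolds \cite{BC}. It holds on every variety in rank two \cite{BGH}, and in rank three if the Higgs field is nilpotent \cite{BG3}. On the other hand, Huang \cite{Hu} has found a counterexample of rank four on the symmetric square of a very general plane quintic. His construction uses a theta characteristic of the quintic, its gonality, and the simplicity of its Jacobian. This leaves open whether the failure is an accident of special geometry, and whether it can occur on a simply connected variety.

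In this paper we construct counterexamples from a numerical hypothesis on $X$ alone. We prove in Theorem \ref{main} that for each $n\ge 2$ there is an integer $R_n$ with the following property: \emph{if $\dim X=n$ and $\Omega_X^1(-R_nH)$ is nef for some ample and globally generated divisor $H$, then $X$ carries a Higgs bundle satisfying {\rm(i)} and {\rm(ii)} but not {\rm(iii)}.} Two consequences, for varieties of dimension $n\ge2$, are the following.
\begin{itemize}
\item The conjecture fails on every variety with ample cotangent bundle and finite Albanese map. In particular, it fails whenever $\Omega^1_X$ is ample and globally generated (Corollary \ref{alb}).
\item On the general intersection of $c$ hypersurfaces of large degree $d$ in $\PP^{n+c}$, the conjecture holds if and only if $c<n$ (Corollary \ref{ci}). To our knowledge, the cases $c\ge n$ are the first simply connected counterexamples.
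\end{itemize}
We have not been able to decide whether the ampleness of $\Omega^1_X$ suffices with no further hypothesis.

Our Higgs bundles have the form $A\oplus B$, where $B$ is a sum of copies of a line bundle. The Higgs field is the composition of a morphism from $A$ to a sum of twisted copies of $\Omega^1_X$ with a matrix of homogeneous forms. After some preliminaries in Section \ref{prelim}, we study this matrix in Section \ref{matrices}. In Section \ref{modif} we use elementary modifications to produce a list of bundles such that, on each curve, most of them have the slopes we need. In Section \ref{small} we build $A$ out of this list, removing the effect of the exceptions on all curves at once. Section \ref{higgs} contains the main theorem and its corollaries. In an Appendix (Section \ref{appendix}) we adapt an argument of Brotbek and Darondeau \cite{BD} to check our hypothesis for complete intersections.

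\section{Semistability on curves}\label{prelim}

We fix some notation and recall a few standard facts, for which we refer to \cite{La}. Throughout, $X$ is a smooth connected complex projective variety of dimension $n\ge2$, and $H$ is an ample and globally generated divisor on it. We choose a finite morphism $X\to\PP^n$ defined by sections of $H$, and write $\cO(1)=\cO_X(H)$.

A Higgs vector bundle is a pair $(E,\phi)$, with $\phi\colon E\to E\otimes\Omega^1_X$ and $\phi\wedge\phi=0$. The Higgs field of its pullback by $f\colon C\to X$ is obtained by composing with $f^*\Omega^1_X\to\Omega^1_C$. The pullback is semistable if no invariant subbundle has slope larger than that of $f^*E$. For the principal Higgs bundle of frames, the class in condition (iii) is
\begin{equation}\label{disc}
c_2(\End(E))=c_1(E)^2-2\rk(E)\ch_2(E).
\end{equation}

By a \emph{curve} in $X$ we mean a nonconstant morphism $f\colon C\to X$ from a smooth connected projective curve. We usually omit $f^*$. \emph{All degrees, slopes and lengths of sheaves on $C$ are divided by $\deg f^*\cO(1)$}, so that $\cO(1)$ has degree $1$ on every curve. The same convention applies to curves in $\PP^n$. The \emph{slopes} of a bundle on $C$ are those of its Harder--Narasimhan factors, repeated according to rank. The extreme ones are denoted by $\mu_{\max}$ and $\mu_{\min}$, and are additive under tensor products. If $U$ is a subbundle of a trivial bundle on $C$, we put $h(U)=-\deg U\ge0$.

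For $e\ge1$ let $S_e=H^0(\PP^n,\cO(e))$, and define $M_e$, on $\PP^n$ or on $X$, by
$$0\to M_e\to S_e\otimes\cO\to\cO(e)\to0.$$
The relations among the monomials of degree $e$ are generated by linear ones, so $M_e(1)$ is globally generated. Hence the slopes of $M_e$ on any curve lie in $[-1,0]$.

\begin{lemma}\label{vg}
Let $\mathcal Y\to\mathcal T$ be a projective morphism to an irreducible variety, and $D$ a rational multiple of the class of a line bundle on $\mathcal Y$. If $D$ is nef on one fibre, it is nef on the very general fibre.
\end{lemma}

\begin{proof}
Let $D'$ be relatively ample, and apply the openness of ampleness \cite[Theorem 1.2.17]{La} to $D+D'/m$ for all $m\ge1$.
\end{proof}

\section{Matrices of forms}\label{matrices}

In this section we work on $\PP^n$. Let $T\colon\cO^{2J}\to\cO(d)^J$ be a matrix of forms of degree $d$. Given a curve $C$ and a subbundle $U\subset\cO_C^{2J}$, let $Y\subset\cO_C^J$ be the smallest subbundle such that $T(U)\subset Y(d)$. We write
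$$u=\rk U,\qquad j=\rk Y.$$
Our aim is the following estimate, in which the constants do not depend on $J$.

\begin{prop}\label{matrix}
There is $\varepsilon>0$, depending only on $n$, with the following property. For every $t_0\ge1$ there are an integer $d\ge 1$ and a rational number $\gamma\in(0,1]$ such that, for every sufficiently large multiple $J$ of $n+2$, some matrix $T\colon\cO^{2J}\to\cO(d)^J$ satisfies
\begin{equation}\label{Bineq}
h(U)\ge t\bigl(u-2j+\varepsilon\min(j,J-j)\bigr)+\gamma\,h(Y)
\end{equation}
for all curves, all $U$, and all $t\in[1,t_0]$.
\end{prop}

We put $k=n+2$ and $d_0=k^2$, and first prove two inequalities in degree $d_0$.

\begin{lemma}\label{first}
There are $\kappa,\beta>0$, depending only on $n$, such that for every positive multiple $J$ of $k$ a very general $T$ of degree $d_0$ satisfies
$$h(U)\ge\kappa(u-2j)+\beta\,h(Y)$$
for all curves and all $U$.
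\end{lemma}

\begin{proof}
We shall prove that, for all subbundles $U_1\subset U$ with $T(U_1)=0$,
\begin{equation}\label{flag}
(1-\beta)h(U)+\beta\,h(U_1)\ge\kappa(u-2i)+\beta d_0i,\qquad i=\rk(U/U_1).
\end{equation}
This is enough. Indeed, for $U_1=U\cap\ker T$ we have $i=j$, and the inclusion $U/U_1\subset Y(d_0)$ gives $h(U_1)\le h(U)+d_0j-h(Y)$.

Let first $J=k$, and let $T_0$ be a general matrix. It is surjective at every point. For $0<u<2k$, the $k\times u$ matrices of rank at most $u/2$ have codimension
$$(u-\lfloor u/2\rfloor)(k-\lfloor u/2\rfloor)\ge k-1=n+1.$$
Forms of degree $d_0$ take independent values at any $q=k^2+1$ distinct points, and $q(n+1)>qn+k^2$. By counting dimensions, for every subspace $U\subset\C^{2k}$ of dimension $u$ there are fewer than $q$ points $x$ with $\rk T_0(x)|_U\le u/2$. The closed set of such pairs $(x,U)$ is therefore finite over the Grassmannian, and the Pl\"ucker class is ample on it. So there is a rational $\eta>0$ such that, on every curve, $h(U)\ge\eta$ whenever $0<u<2k$ and $u\ge2i$.

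Take $\kappa=\eta/(4k+2)$ and $\beta=\min(1/2,\kappa/(2kd_0))$, so that $\beta d_0i\le\kappa$. If $u<2i$ or $u=0$, the right-hand side of \eqref{flag} is nonpositive. If $u\ge2i$ and $0<u<2k$, it is at most $\eta/2\le(1-\beta)h(U)$. If $u=2k\ge2i$, then $U_1=\ker T_0$, $i=k$ and $h(U_1)=d_0k$, so equality holds. Thus $T_0$ satisfies \eqref{flag}.

A direct sum of copies of $T_0$ also satisfies \eqref{flag}: filter $U_1\subset U$ by the partial sums, and note that saturating the graded pieces can only increase their degrees. Finally, for fixed $u$ and $i$, inequality \eqref{flag} says that a divisor class is nef on the closed subscheme $\{T(x)U_1=0\}$ of the product of $\PP^n$ with a flag variety. (On curves contracted in $\PP^n$ this class has nonnegative degree in any case.) We conclude by Lemma \ref{vg}.
\end{proof}

The dimension count in the next proof is the usual one for subrepresentations of a general representation of a quiver \cite{Scho}.

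\begin{lemma}\label{second}
Let $N=\dim S_{d_0}$ and $J\ge N^2$. A general $T$ of degree $d_0$ satisfies
$$6N\bigl(h(U)+h(Y)\bigr)\ge u-2j+\min(j,J-j)$$
for all curves and all $U$.
\end{lemma}

\begin{proof}
Regard $T$ as a linear map $S_{d_0}^*\otimes\C^{2J}\to\C^J$. Suppose that $T(\Pi\otimes U')\subset Y'$ for subspaces $\Pi$, $U'$, $Y'$ of dimensions $d_0$, $u'$, $y'$. We claim that
\begin{equation}\label{expand}
u'\le 2y'-\min(y',J-y').
\end{equation}
Put $z=J-y'$. The inclusion imposes $d_0u'z$ linear conditions on $T$. Since $T$ is general,
$$d_0u'z\le u'(2J-u')+y'z+N^2.$$
If \eqref{expand} fails, then $y'<u'$ and $2J-u'<3z$, so that $(d_0-4)u'z<N^2$. But $u'$ and $z$ are then positive and $u'+z>J$, whence $u'z\ge J\ge N^2$. This contradiction proves the claim.

Now fix a curve and $U$. The map $S_{d_0}^*\otimes U\to\cO^J/Y$ factors through $M_{d_0}^*\otimes U$. The bundle $M_{d_0}^*$ has rank $N-1$, degree $d_0$, and slopes in $[0,1]$. Let $Q$ be its Harder--Narasimhan subbundle containing the slopes $\ge1/N$. Then $\deg Q>d_0-1$, so $\rk Q\ge d_0$.

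Similarly, let $U'\subset U$ contain the slopes $>-1/(2N)$, and let $Y'/Y\subset\cO^J/Y$ contain the slopes $>1/(2N)$. The ranks $u'$ and $y'$ of $U'$ and $Y'$ satisfy
$$u-u'\le2N\,h(U),\qquad y'-j\le2N\,h(Y).$$
Comparing slopes, we see that $Q\otimes U'\to\cO^J/Y'$ is zero. Taking fibres at a point we get \eqref{expand}. The right-hand side of \eqref{expand} is a $3$-Lipschitz function of $y'$, and the Lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{matrix}]
Add to the inequality of Lemma \ref{first} that of Lemma \ref{second} multiplied by $\beta/(12N)$. We obtain constants $\kappa',\varepsilon>0$, depending only on $n$, such that
$$h(U)\ge\kappa'\bigl(u-2j+\varepsilon\min(j,J-j)\bigr)+\varepsilon\,h(Y).$$
Pull back $T$ by the endomorphism of $\PP^n$ which raises the coordinates to the power $m$, where $m\kappa'\ge t_0$. The new matrix has degree $d=md_0$, and satisfies the same inequality with $m\kappa'$ in place of $\kappa'$. Multiplying it by $t/(m\kappa')\le1$, and using $h(U)\ge0$, we get \eqref{Bineq} for any $\gamma\le\varepsilon/(m\kappa')$.
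\end{proof}

\section{Elementary modifications}\label{modif}

In this section and the next we put $\rho=n+1$. We fix an integer $\lambda\ge\rho(\rho+2)$, and a vector bundle $V$ of rank $n$ on $X$ such that
\begin{equation}\label{hypV}
V(-\lambda-3\rho-1)\quad\text{is nef.}
\end{equation}

\begin{defin}
A \emph{test curve} is a curve $f\colon C\to X$ together with a line bundle quotient $f^*V\to L$. A bundle $\cG$ on $X$, equipped with a morphism to $V$, is \emph{good} on a test curve if
$$\mu_{\min}(f^*\cG)\ge2\qquad\text{and}\qquad\mu_{\max}\bigl(\ker(f^*\cG\to L)\bigr)\le-2.$$
\end{defin}

For a bundle $F$ on a curve and $x\in\R$ we put
$$\Psi_x(F)=\max_{F'\subset F}(\deg F'-x\rk F')=\sum_i\max(\mu_i-x,0),$$
where the $\mu_i$ are the slopes of $F$. This number is nonnegative, monotone under inclusions, and subadditive in exact sequences.

\begin{lemma}\label{drop}
Assume that $\mu_{\max}(F)>x+1$, and let $\ell$ be a line subbundle of the maximal destabilizing subbundle of $F$. Let $F'\subset F$ have colength at most $1$, and let $1-\delta$ be the colength of $\ell\cap F'$ in $\ell$. Then $\Psi_x(F')\le\Psi_x(F)-(1-\delta)$.
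\end{lemma}

\begin{proof}
Let $F_1$ be the maximal destabilizing subbundle. The colength of $F_1\cap F'$ in $F_1$ lies between $1-\delta$ and $1$. Hence all slopes of $F_1\cap F'$ exceed $x$, and $\Psi_x(F_1\cap F')\le\Psi_x(F_1)-(1-\delta)$. It remains to note that
$$\Psi_x(F')\le\Psi_x(F_1\cap F')+\Psi_x(F/F_1),\qquad \Psi_x(F)=\Psi_x(F_1)+\Psi_x(F/F_1).\qedhere$$
\end{proof}

\begin{prop}\label{list}
For every $\Gamma>0$ there is a bounded family of vector bundles on $X$, of rank $\rho$, determinant $\cO(\lambda)$, and with $\ch_2\cdot H^{n-2}\le-\Gamma$, having the following property. For every $\psi>0$ there are members $\cG_1,\dots,\cG_{J_0}$ of the family, with morphisms $\cG_\omega\to V$, such that on each test curve all but at most $\psi J_0$ of them are good.
\end{prop}

\begin{proof}
Let $\cG=V\oplus(\det V)^{-1}(g)$, with its projection to $V$. Here $g$ is so large that $\cG(-\lambda-3\rho-1)$ is nef. We have $\det\cG=\cO(g)$. Put $m=g-\lambda>0$. We consider chains
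$$\cG=\cG^0\supset\cG^1\supset\dots\supset\cG^m,\qquad\cG^{i+1}=\ker\bigl(\cG^i\xrightarrow{q}\cO(l_i)\to\cO_D(l_i)\bigr),$$
where $D\in|H|$ and $q$ is surjective. All these sheaves are locally free.

The positive integers $l_i$ are chosen inductively, once and for all. Given $l_0,\dots,l_{i-1}$, the possible bundles $\cG^i$ form a bounded family, since kernels of morphisms between members of bounded families do \cite[\S1]{Gr}. We choose $l_i$ so that $(\cG^i)^*(l_i)$ is globally generated for all of them. Each step lowers $c_1$ by $H$, and $\ch_2$ by $(l_i-\frac12)H^2$. If $l_0$ is large, the bundles $\cG^m$ thus form a bounded family with the required invariants.

Let $\nu$ be a large integer. We select a finite tree of chains. Given a node $\cG^i$, choose general divisors $D_1,\dots,D_\nu\in|H|$ and general morphisms $q_1,\dots,q_\nu\colon\cG^i\to\cO(l_i)$. The $q_b$ are surjective because $\rho>n$. Every point of $X$ lies on at most $n$ of the $D_a$. Every nonzero vector in a fibre of $\cG^i$ is annihilated by at most $n+\rho-1$ of the $q_b$, since they define general members of a base point free linear system on a variety of that dimension. The $\nu^2$ pairs $(D_a,q_b)$ define the successors of $\cG^i$. Our list consists of the $J_0=\nu^{2m}$ leaves of the tree.

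Fix a test curve, a nonzero subbundle $F\subset f^*\cG$, and a number $x$ with $\Psi_x(F)\le m-1$. We claim that, outside a fraction at most $m(2n+\rho)/\nu$ of the leaves, $f^*\cG^m\to f^*\cG$ is injective and
\begin{equation}\label{claim}
\mu_{\max}(F\cap f^*\cG^m)\le x+1.
\end{equation}

To see this, descend the tree choosing each successor uniformly at random. Suppose that we have reached $\cG^i$, and that none of the divisors used so far contains $f(C)$. Then $F^i=F\cap f^*\cG^i$ is a subbundle of $f^*\cG^i$. Before the next choice, fix a line subbundle $\ell$ of the maximal destabilizing subbundle of $F^i$. If the next divisor $D_a$ contains $f(C)$, we set $\delta_i=1$ and stop. Otherwise $f^*\cG^{i+1}$ has colength $1$ in $f^*\cG^i$, and we let $1-\delta_i$ be the colength of $\ell\cap f^*\cG^{i+1}$ in $\ell$.

In the second case $\delta_i$ is at most the degree of the part of $f^*D_a$ supported at the points where $q_b$ annihilates $\ell$. So its average over $b$ is at most $(n+\rho)/\nu$. The first case has probability at most $n/\nu$. The expected value of $\sum\delta_i$ is therefore at most $m(2n+\rho)/\nu$, and this also bounds the probability that $\sum\delta_i\ge1$.

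If $\sum\delta_i<1$ we have not stopped, and $f^*\cG^m\to f^*\cG$ is injective. If \eqref{claim} failed, we would have $\mu_{\max}(F^i)>x+1$ for all $i$. Lemma \ref{drop} would then give $\Psi_x(F^m)\le m-1-m+\sum\delta_i<0$, which is absurd. The claim is proved.

We use it twice. First take $F=f^*\cG$ and $x=(\lambda+1)/\rho$, so that $\Psi_x(F)=g-\lambda-1=m-1$. As $f^*\cG^m$ has degree $\lambda$, inequality \eqref{claim} gives
$$\mu_{\min}(f^*\cG^m)\ge\lambda-(\rho-1)(x+1)\ge\lambda/\rho-\rho\ge2.$$
Then take $F=\ker(f^*\cG\to L)$ and $x=-3$. A subsheaf of $F$ has positive corank in $f^*\cG$, so its degree is at most $g-(\lambda+3\rho+1)$. Hence $\Psi_x(F)\le m-1$, and \eqref{claim} is the second condition for goodness. It is now enough to take $\nu\ge2m(2n+\rho)/\psi$.
\end{proof}

\section{Bundles of small slope}\label{small}

We now replace the list of Proposition \ref{list} by a single bundle which behaves well on all test curves.

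A \emph{pair} $(A,F)$ consists of two vector bundles on $X$ and a morphism $\tau\colon A\to F\otimes V$. On a test curve it induces a morphism $f^*A\to f^*F\otimes L$. A \emph{subpair} on that curve consists of subsheaves $A'\subset f^*A$ and $F'\subset f^*F$ such that $A'$ is mapped to $F'\otimes L$. We denote by $(A'',F'')$ the corresponding quotient. Sums, intersections and quotients are taken componentwise, and torsion is allowed in the quotients. Degrees and ranks are additive. So a linear inequality between them which holds for all subpairs, or for all quotients, of two pairs also holds for those of any extension of these pairs.

\begin{prop}\label{pair}
Let $b=2\rho+1$. For every rational $\gamma\in(0,1]$ and every $\Gamma>0$ there is a pair $(A,\cO^J)$, with $J$ an arbitrarily large multiple of $n+2$, such that every subpair on every test curve satisfies
\begin{align}
\deg A'+\rk A'&\le(\lambda+b)\rk F',\label{sub}\\
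\deg A''+\gamma\deg F''&\ge\rk A''+(\lambda-b)\rk F''.\label{quot}
\end{align}
Moreover $\rk A\le(\rho+1)J$, $c_1(A)=\Lambda H$ with $|\Lambda-\lambda J|\le J$, and $\ch_2(A)\cdot H^{n-2}\le-\Gamma J/2$.
\end{prop}

\begin{proof}
Take the bounded family of Proposition \ref{list}. Fix $e\ge 1$ such that its members and their duals are globally generated after twisting by $\cO(e)$. Let $\cG_1,\dots,\cG_{J_0}$ be the list for a small $\psi$, to be chosen later. Repeating the list if necessary, we may assume that $p=\lceil\psi J_0\rceil$ satisfies $n\le p\le2\psi J_0$. The constants implicit in the notation $O(\,\cdot\,)$ will be independent of $\psi$, of $J_0$ and of the test curve. For a subpair $W=(A',F')$ we write
$$\Phi(W)=\deg A'+\rk A'-(\lambda+b)\rk F'.$$

\emph{Step 1: the good summands.} If $\cG_\omega$ is good on a test curve, every subpair $W$ of $(\cG_\omega,\cO)$ satisfies
\begin{align}
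\Phi(W)+\rk A'&\le0,\label{sub0}\\
\deg A''+\gamma\deg F''&\ge2\rk A''+(\lambda-2\rho)\rk F''.\label{quot0}
\end{align}
Indeed, if $F'=0$, then $\deg A'\le-2\rk A'$ and $\deg A''\ge\lambda$. If $F'\ne0$, then $\rk F''=0$, $\deg A''\ge2\rk A''$, and $\deg A'\le\lambda$. In both cases $\deg F''\ge0$.

\emph{Step 2: control of the quotients.} Let $\widetilde\cG=\bigoplus\cG_\omega$ and $k=\rho p+n$. A general morphism $\sigma\colon\cO(-e)^k\to\widetilde\cG$ has surjective projection to $\bigoplus_{\omega\in I}\cG_\omega$ for every set $I$ of at most $p$ indices. Its composition with $\widetilde\cG\to\C^{J_0}\otimes V$ takes values in $Z\otimes V$, for some subspace $Z\subset\C^{J_0}$ of dimension at most $k\,h^0(V(e))$. After adding to $Z$ a general subspace of dimension $p$, we may assume that it surjects onto $\C^I$ for all such $I$. Note that $k$ and $\dim Z$ are $O(\psi J_0)$.

Let $\mathcal K=(S_{e+2}^*\otimes\cO(2))^{\oplus k}$, which contains $\cO(-e)^k$ as a subbundle. We regard $(\widetilde\cG\oplus\mathcal K,\cO^{J_0})$ as the direct sum of the pairs $(\cG_\omega,\cO)$ and $(\mathcal K,0)$. Using $\sigma$ and this inclusion, we form the quotient pair
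$$P_1=(A_1,F_1)=(\widetilde\cG\oplus\mathcal K,\ \cO^{J_0})\big/(\cO(-e)^k,\ Z\otimes\cO).$$
The bundle $F_1$ is trivial, and there is an exact sequence
\begin{equation}\label{ext}
0\to\widetilde\cG\to A_1\to M_{e+2}^*(2)^{\oplus k}\to0.
\end{equation}

Fix a test curve. By the choice of $\sigma$ and $Z$, the sum of $(\mathcal K,0)$ and of the good summands surjects onto $P_1$. The quotients of $(\mathcal K,0)$ satisfy \eqref{quot0}, and therefore \emph{all quotients of $P_1$ satisfy \eqref{quot0}}.

On the subpairs of a summand $(\cG_\omega,\cO)$ which is not good, the left-hand side of \eqref{sub0} is at most $\rho(e+2)$. On those of $(\mathcal K,0)$ it is at most $4\rk\mathcal K$. Passing from a subpair of $P_1$ to its inverse image in the direct sum changes it by $O(\psi J_0)$. Hence
\begin{equation}\label{almost}
\Phi(W)+\rk A'\le O(\psi J_0)\qquad\text{for every subpair $W$ of $P_1$.}
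\end{equation}

\emph{Step 3: choice of the constants.} By \eqref{ext} and boundedness, the Castelnuovo--Mumford regularities of $A_1$ and $A_1^*$ with respect to $H$ are bounded independently of $\psi$. So we may fix an integer $e'$, independent of $\psi$, such that $\End(A_1)(e')$ is globally generated \cite[Theorem 1.8.5]{La}. Put $N=\dim S_{e'}$. As $n\ge2$, we may also require
$$\gamma e'\ge\lambda,\qquad(\lambda+\rho e')/N\le1/2,\qquad N\ge 4.$$

Let $a=\rk A_1\ge\rho J_0$. On a given test curve the values of $\Phi$ on the subpairs of $P_1$ are discrete and bounded above. Let $W_0=(A_0,F_0)$ be a subpair where the maximum is attained. Since $\Phi(W_0)\ge0$, inequality \eqref{almost} gives $\rk A_0=O(\psi J_0)$. We take $\psi$ so small that, on every test curve,
\begin{equation}\label{tiny}
\rk A_0\le a/(2N).
\end{equation}

\emph{Step 4: control of the subpairs.} Let $N'$ be a large multiple of $n+2$, and let
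$$\pi\colon A_1^{\oplus NN'}\to A_1(e')^{\oplus N'}$$
be a very general morphism. It is surjective, because so is the sum $\pi_0$ of $N'$ copies of the multiplication $A_1\otimes S_{e'}\to A_1(e')$. We define
$$(A,\cO^J)=(\ker\pi,\ F_1^{\oplus NN'})\subset P_1^{\oplus NN'}.$$

Let $x\in X$, and let $\Sigma$ be a subspace of the fibre of $A_1$ at $x$, of dimension at most $a/(2N)$. By global generation, the morphisms which are not injective on $\Sigma^{\oplus NN'}$ have codimension at least $aN'/2$. The pairs $(x,\Sigma)$ depend on at most $n+a^2$ parameters. So for $N'$ large $\pi$ is injective on all these subspaces.

Let $W=(A',F')$ be a subpair of $(A,\cO^J)$ on a test curve, and put $\widehat W=W_0^{\oplus NN'}$. By \eqref{tiny} the first component of $W\cap\widehat W$ is zero, so that $\Phi(W\cap\widehat W)\le0$. Filtering by the partial sums, one sees that $\widehat W$ maximizes $\Phi$ among the subpairs of $P_1^{\oplus NN'}$. Therefore
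$$\Phi(W)=\Phi(W\cap\widehat W)+\Phi(W+\widehat W)-\Phi(\widehat W)\le0.$$
This proves \eqref{sub}.

\emph{Step 5: the quotients again.} The pair defined by $\pi_0$ is a sum of copies of $(A_1\otimes M_{e'},F_1\otimes S_{e'})$, which fits into the exact sequence
$$0\to P_1\otimes M_{e'}\to(A_1\otimes M_{e'},\ F_1\otimes S_{e'})\to(0,F_1(e'))\to0.$$
The first term is a quotient of a sum of copies of $P_1\otimes\cO(-1)$. By Step 2, and since $\gamma\le1$, its quotients satisfy \eqref{quot}. The quotients of the last term satisfy \eqref{quot} because $\gamma e'\ge\lambda$. Thus \eqref{quot} holds for $\pi_0$.

It suffices to check \eqref{quot} when $A'$ and $F'$ are subbundles. For fixed ranks, consider the scheme parametrizing a point $x\in X$, a one-dimensional quotient $L$ of $V_x$, and subspaces $A'\subset(\ker\pi)_x$ and $F'\subset\C^J$ such that $A'$ is mapped to $F'\otimes L$. These schemes form a projective family over the irreducible variety of surjective morphisms $\pi$. Inequality \eqref{quot} says that the class
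$$c_1(A'')+\gamma\,c_1(F'')-\bigl(\rk A''+(\lambda-b)\rk F''\bigr)H$$
is nef on them, its degree on curves contracted in $X$ being always nonnegative. By Lemma \ref{vg}, inequality \eqref{quot} holds for a very general $\pi$.

\emph{Step 6: the invariants.} We have $\ch(A)=N'\ch(A_1)\,(N-\exp(e'H))$ and $J=NN'(J_0-\dim Z)$. By \eqref{ext}, $c_1(A_1)$ is a positive multiple of $H$, and
$$\frac{\rk A}J\le\rho+O(\psi),\qquad\frac\Lambda J=\lambda-\frac{\lambda+\rho e'}N+O(\psi),$$
$$\frac{\ch_2(A)\cdot H^{n-2}}J\le-\Bigl(1-\frac1N\Bigr)\Gamma+O(\psi).$$
The remaining assertions follow if $\psi$ was taken small enough.
\end{proof}

\section{Curve semistable Higgs bundles with nonzero discriminant}\label{higgs}

We can now prove our main result.

\begin{thm}\label{main}
For every $n\ge2$ there is an integer $R_n$ with the following property. Let $X$ be a smooth complex projective variety of dimension $n$, and assume that $\Omega_X^1(-R_nH)$ is nef for some ample and globally generated divisor $H$. Then $X$ carries a curve semistable Higgs vector bundle $(E,\phi)$ with
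$$c_2(\End(E))\cdot H^{n-2}>0.$$
The ratio of this number to $(\rk E)^2$ can be made arbitrarily large. In particular, the principal Higgs bundle of frames of $(E,\phi)$ satisfies conditions {\rm(i)} and {\rm(ii)}, but not {\rm(iii)}.
\end{thm}

\begin{proof}
Let $\rho=n+1$ and $b=2\rho+1$, and let $\varepsilon$ be as in Proposition \ref{matrix}. Choose an integer $t\ge2$ such that
$$\varepsilon(t-1)\ge b+2,\qquad\lambda:=2t\ge\rho(\rho+2).$$
Let $d$ and $\gamma$ be given by Proposition \ref{matrix} for $t_0=t+1$, and put
$$R_n=d+t+\lambda+3\rho+1.$$
All these numbers depend only on $n$.

The bundle $V=\Omega^1_X(-d-t)$ satisfies \eqref{hypV}. Let $(A,\cO^J)$, with its morphism $\tau$, be the pair given by Proposition \ref{pair} for a large $\Gamma$. Let $T$ be the pullback to $X$ of the matrix given by Proposition \ref{matrix} for this $J$. We set
$$B=\cO(-t)^{2J},\qquad E=A\oplus B.$$
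The Higgs field $\phi$ is zero on $B$, and on $A$ it is the composition
$$A\xrightarrow{\ \tau\ }\cO(-d-t)^J\otimes\Omega^1_X\xrightarrow{\ T^*\otimes1\ }B\otimes\Omega^1_X.$$
Clearly $\phi\wedge\phi=0$. We have $2J\le\rk E\le(\rho+3)J$, and
$$c_1(E)=(\Lambda-\lambda J)H,\qquad\ch_2(E)\cdot H^{n-2}\le J(t^2H^n-\Gamma/2).$$
In view of \eqref{disc}, this proves the assertions on $c_2(\End(E))$. It also shows that $|\mu(f^*E)|\le1$ on every curve.

It remains to prove curve semistability. The pullback by a constant map is semistable, so let $f\colon C\to X$ be nonconstant. The image of $f^*\Omega_X^1\to\Omega^1_C$, twisted by $\cO(-d-t)$, makes $C$ into a test curve. Let $W$ be a proper nonzero invariant subbundle of $f^*E$. Let $A'$ be its image in $f^*A$, and let $B'=W\cap f^*B$. Then $B'=U^\perp(-t)$ for a subbundle $U\subset\cO_C^{2J}$.

Define $Y$, $u$ and $j$ as in Section \ref{matrices}, and put $s=J-j$. The invariance of $W$ implies that $(A',Y^\perp)$ is a subpair of $(A,\cO^J)$. For this subpair $\rk F'=s$, $\rk F''=j$ and $\deg F''=h(Y)$. Moreover
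$$\deg B'=-t(2J-u)-h(U),\qquad\deg(f^*B/B')=-tu+h(U).$$

Assume first that $s\le j$. We use \eqref{sub}, and \eqref{Bineq} with $t-1$ in place of $t$:
\begin{align*}
\deg W+\rk W&\le(2t+b)s-(t-1)(2J-u)-h(U)\\
&\le(2t+b)s-(t-1)(2+\varepsilon)s=\bigl(b+2-\varepsilon(t-1)\bigr)s\le0.
\end{align*}
Thus $\mu(W)\le-1\le\mu(f^*E)$.

Assume now that $j\le s$, and let $Q=f^*E/W$. We use \eqref{quot}, and \eqref{Bineq} with $t+1$ in place of $t$:
\begin{align*}
\deg Q-\rk Q&\ge(2t-b)j-\gamma\,h(Y)-(t+1)u+h(U)\\
&\ge(2t-b)j-(t+1)(2-\varepsilon)j=\bigl(\varepsilon(t+1)-b-2\bigr)j\ge0.
\end{align*}
Thus $\mu(Q)\ge1\ge\mu(f^*E)$. In neither case does $W$ destabilize.
\end{proof}

If the Albanese map is finite, the constant $R_n$ can be eliminated.

\begin{corol}\label{alb}
Let $X$ have dimension $n\ge2$, ample cotangent bundle, and finite Albanese map. Then $X$ carries a curve semistable Higgs bundle with $c_2(\End(E))\ne0$ in $H^4(X,\R)$. This applies in particular if $\Omega^1_X$ is ample and globally generated.
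\end{corol}

\begin{proof}
Let $\Theta$ be a symmetric very ample divisor on the Albanese variety. Let $\pi\colon X_m\to X$ be a connected component of the pullback of the multiplication by $m$. This is a Galois \'etale cover. It has a finite morphism to the source of the multiplication map, and we let $H_m$ be the pullback of $\Theta$ by this morphism. Then $H_m$ is ample and globally generated, and $\pi^*H_1\equiv m^2H_m$. Since $\Omega^1_{X_m}=\pi^*\Omega_X^1$ and $\Omega^1_X$ is ample, $\Omega^1_{X_m}(-R_nH_m)$ is nef for $m$ large.

Let $\fE'=(E',\phi')$ be the Higgs bundle on $X_m$ constructed in Theorem \ref{main}, and let $\fE=\pi_*\fE'$. Then $\pi^*\fE$ is the direct sum of the Galois conjugates of $\fE'$. These are curve semistable. They have the same slope on each curve, because $c_1(E')$ is a multiple of the invariant class $H_m$. So $\pi^*\fE$ is curve semistable. Every curve in $X$ lifts to $X_m$ after a finite cover, hence $\fE$ is curve semistable as well. Finally, $c_1(\pi^*E)$ is a multiple of $H_m$ and $\ch_2(\pi^*E)\cdot H_m^{n-2}<0$, so \eqref{disc} gives the claim.
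\end{proof}

Many subvarieties of abelian varieties with ample cotangent bundle are constructed in \cite{De}. For complete intersections in projective space we can determine the exact range of validity of the conjecture.

\begin{corol}\label{ci}
Fix $n\ge2$ and $c\ge1$. For $d$ sufficiently large, let $X\subset\PP^{n+c}$ be the intersection of $c$ general hypersurfaces of degree $d$. Conditions {\rm(ii)} and {\rm(iii)} are equivalent for all principal Higgs bundles on $X$ with connected reductive structure group if and only if $c<n$.
\end{corol}

\begin{proof}
If $c\ge n$, we apply Theorem \ref{main} and Proposition \ref{twist} below.

Let $c<n$. By a theorem of Schneider \cite{Sch}, a smooth $n$-fold in $\PP^{n+c}$ then satisfies $H^0(X,(\Sym^m\Omega^1_X)(l))=0$ for $m>l\ge0$. We combine this with the negativity of kernels of Higgs fields, an argument familiar from Hodge theory \cite{Zuo}.

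Let $(E,\phi)$ be a curve semistable principal Higgs bundle, and suppose that $\phi\ne0$. On a smooth modification $\sigma\colon X'\to X$, the image of $\sigma^*T_X\to\sigma^*\Ad(E)$ generates a nonzero subbundle $\mathfrak a$. As $[\phi,\phi]=0$, the adjoint Higgs field annihilates $\mathfrak a$. The adjoint Higgs bundle is semistable of degree zero on every curve \cite[Lemma 4.3]{BG}, so $\mathfrak a^*$ is nef. Moreover $\mathfrak a^*$ injects into $\sigma^*\Omega^1_X$. If $\xi$ is the tautological class on the bundle of one-dimensional quotients of $\mathfrak a^*$, then $2\xi+\sigma^*H$ is nef and big. Hence $(\Sym^{2l}\Omega^1_X)(l)$ has a nonzero section for some $l>0$, a contradiction.

So $\phi=0$, and (iii) holds by \cite{BB}. The opposite implication is part of \cite[Theorem 4.7]{BG}.
\end{proof}

\begin{remark}
These complete intersections are simply connected. By Simpson's correspondence \cite{Si}, every semistable Higgs bundle with vanishing Chern classes on them is trivial. For $c\ge n$ they nevertheless carry nontrivial Higgs bundles which are semistable of degree zero on every curve, namely the endomorphism bundles of those in Theorem \ref{main}. So no condition on the fundamental group as strong as its triviality restores the conjecture.
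\end{remark}

\begin{remark}
Our bundles have large rank, which we have not estimated. The constant $R_n$ appears because Sections \ref{modif} and \ref{small} control slopes only up to a bounded multiple of $H$, and the matrix of Section \ref{matrices} must absorb this error. For this reason the proof does not cover an arbitrary variety with ample cotangent bundle.
\end{remark}

\section{Appendix: Cotangent bundles of complete intersections}\label{appendix}

Brotbek and Darondeau \cite{BD} and Xie \cite{Xie} proved that general complete intersections of suitably large degrees, with codimension at least equal to the dimension, have ample cotangent bundle. We need the same statement with a negative twist. We include a proof for completeness; the equations and the strategy are those of \cite{BD}.

\begin{prop}\label{twist}
Let $c\ge n$ and $R\ge0$ be integers. For all sufficiently large $d$, the intersection $X$ of $c$ general hypersurfaces of degree $d$ in $\PP^N$, where $N=n+c$, has $\Omega^1_X(-R)$ ample.
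\end{prop}

\begin{proof}
In this proof degrees are not normalized. Let $P$ be the variety of tangent directions $(x,v)$ of $\PP^N$, let $\xi$ be its tautological class, and let $H$ be the hyperplane class. Then $\xi+2H$ is globally generated and $\xi+3H$ is ample. Given forms $F_1,\dots,F_c$, let $Z\subset P$ be defined by $F_i(x)=dF_i(v)=0$ for all $i$. It is enough to find forms for which $\xi-(R+1)H$ is nef on $Z$. Indeed $\xi-RH$ is then ample on $Z$, and this is an open condition on the forms.

Put $\delta=2N-1=\dim P$, and write $d=(r+1)\delta+e$ with $1\le e\le\delta$. We take
$$F_i=\sum_{|I|=\delta}a_{iI}(x)\,x^{(r+1)I},$$
where the $a_{iI}$ are general forms of degree $e$. After lifting $x$ and $v$ to $\C^{N+1}$, define forms of degree $\delta$ in new variables $z$ by
$$\alpha_i(z)=\sum_Ia_{iI}\,x^Iz^I,\qquad\theta_i(z)=\sum_I\bigl(x^Ida_{iI}(v)+(r+1)a_{iI}\,d(x^I)(v)\bigr)z^I.$$
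Their span does not depend on the lifts. If $(x,v)\in Z$, they all vanish at the point $x^r=(x_0^r:\dots:x_N^r)$.

Let $\PP_x$ be the smallest coordinate subspace containing $x$. For fixed $(x,v)$, the linear map sending the $a_{iI}$ to the restrictions to $\PP_x$ of these $2c$ forms is surjective. Since $2c\ge N$, the $2c$-tuples of forms of degree $\delta$ on $\PP_x$ with infinitely many common zeros have codimension at least $\delta+1$. Indeed, one of the forms must vanish on a positive-dimensional component of the zero set of the preceding ones, and this imposes at least $\delta+1$ conditions on it. As $\delta+1>\dim P$, for general $a_{iI}$ the $\alpha_i$ and $\theta_i$ have finitely many common zeros on $\PP_x$, for every $(x,v)\in P$.

Let $C\to Z$ be a morphism from a smooth projective curve. We may assume that $H\cdot C>0$. Let $\PP^k$ be the subspace $\PP_x$ at the general point of $C$, and suppose that $x_0$ is not identically zero on $C$. The lift $x_0v-v_0x$ of the tangent direction has coordinates in $\cO(\xi+2H)$. With this lift, the coefficients of $\theta_i$ are sections of $\cO(\xi+(e+\delta+1)H)$, while those of $\alpha_i$ are sections of $\cO((e+\delta)H)$. After multiplying by nonzero sections, we may regard all of them as sections on $C$ of the globally generated bundle $\cO(D)$, where $D=\xi+(2\delta+2)H$.

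Let $\zeta$ be the hyperplane class of $\PP^k$. The graph of $x^r$ is an irreducible component of the intersection in $C\times\PP^k$ of $k$ general linear combinations of the $\alpha_i$ and $\theta_i$. These divisors have the globally generated class $\delta\zeta+D$, so B\'ezout's inequality gives
$$r\,H\cdot C\le\zeta\cdot(\delta\zeta+D)^k\le N\delta^{N-1}\bigl(\xi+(2\delta+2)H\bigr)\cdot C.$$
Hence $\xi-(R+1)H$ is nef on $Z$ as soon as $r\ge N\delta^{N-1}(R+2\delta+3)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} I.~Biswas and U.~Bruzzo, \emph{On semistable principal bundles over a complex projective manifold}, Int. Math. Res. Not. (2008), Art. ID rnn035.

\bibitem{BD} D.~Brotbek and L.~Darondeau, \emph{Complete intersection varieties with ample cotangent bundles}, Invent. Math. \textbf{212} (2018), 913--940.

\bibitem{BC} U.~Bruzzo and A.~Capasso, \emph{Filtrations of numerically flat Higgs bundles and curve semistable Higgs bundles on Calabi--Yau manifolds}, arXiv:1904.10069.

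\bibitem{BG} U.~Bruzzo and B.~Gra\~na Otero, \emph{Semistable and numerically effective principal (Higgs) bundles}, Adv. Math. \textbf{226} (2011), 3655--3676.

\bibitem{BG3} U.~Bruzzo and B.~Gra\~na Otero, \emph{Rank 3 curve semistable Higgs bundles: the nilpotent case}, arXiv:2610.32900.

\bibitem{BGH} U.~Bruzzo, B.~Gra\~na Otero and D.~Hern\'andez Ruip\'erez, \emph{On a conjecture about Higgs bundles for rank 2 and some inequalities}, arXiv:2208.10554.

\bibitem{BH} U.~Bruzzo and D.~Hern\'andez Ruip\'erez, \emph{Semistability vs.\ nefness for (Higgs) vector bundles}, Differential Geom. Appl. \textbf{24} (2006), 403--416.

\bibitem{BLL} U.~Bruzzo, V.~Lanza and A.~Lo Giudice, \emph{Semistable Higgs bundles on Calabi--Yau manifolds}, Asian J. Math. \textbf{23} (2019), 905--918.

\bibitem{BL} U.~Bruzzo and A.~Lo Giudice, \emph{Restricting Higgs bundles to curves}, arXiv:1310.2099.

\bibitem{De} O.~Debarre, \emph{Varieties with ample cotangent bundle}, Compos. Math. \textbf{141} (2005), 1445--1459.

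\bibitem{Gr} A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, Exp.~221 (1960/61).

\bibitem{Hu} P.~Huang, \emph{A counterexample to the curve semistability conjecture for Higgs bundles}, arXiv:2608.22448.

\bibitem{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, Berlin, 2004.

\bibitem{Mi} Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987, 449--476.

\bibitem{Sch} M.~Schneider, \emph{Symmetric differential forms as embedding obstructions and vanishing theorems}, J. Algebraic Geom. \textbf{1} (1992), 175--181.

\bibitem{Scho} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992), 46--64.

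\bibitem{Si} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\bibitem{Xie} S.-Y.~Xie, \emph{On the ampleness of the cotangent bundles of complete intersections}, Invent. Math. \textbf{212} (2018), 941--996.

\bibitem{Zuo} K.~Zuo, \emph{On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. \textbf{4} (2000), 279--301.

\end{thebibliography}
\end{document}
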